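\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Self-similar solutions with rough data]{Sharp thresholds for existence and uniqueness of self-similar solutions of a convection--diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study self-similar solutions of $u_t-\Delta u+\partial_{x_1}(|u|^{q-1}u)=0$ in $\R^N$, $q>1+1/N$, whose homogeneous initial data have an unbounded or measure-valued angular part. If $q<(N+1)/(N-1)$, these solutions are in one-to-one correspondence with the finite signed measures on the sphere. For every other $q$, both existence and uniqueness fail, and the zero datum generates a continuum of positive self-similar solutions.

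Every angular part in $L^p$ generates a solution, unique in a natural class, if $p>p_*=(N-1)(q-1)/2$ or $p=p_*>1$. For all other $p$, some nonnegative angular part in $L^p$ admits no nonnegative solution. This follows from a solvability condition at a single point of the sphere, which is optimal up to a constant factor.
\end{abstract}

\keywords{Convection--diffusion equation; self-similar solution; measure data; critical exponent; nonuniqueness.}
\subjclass[2020]{Primary 35C06; Secondary 35K58, 35A01, 35A02, 35B33}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and a summary of the results}
Let $N\ge1$, $q>1+1/N$ and $a=1/(q-1)$, so that $0<a<N$. We consider the equation
\begin{equation}\label{eq}
u_t-\Delta u+\partial_1f(u)=0,\qquad f(u)=|u|^{q-1}u,\qquad x\in\R^N,\ t>0.
\end{equation}
A function of the form
\begin{equation}\label{ss}
u(x,t)=t^{-a/2}U(x/\sqrt t)
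\end{equation}
satisfies \eqref{eq} exactly when
\begin{equation}\label{ell}
-\Delta U-\tfrac12x\cdot\nabla U-\tfrac a2U+\partial_1f(U)=0.
\end{equation}
We call any $C^2$ solution of \eqref{ell} in $\R^N$ a \emph{profile}. The initial data compatible with \eqref{ss} are the Radon measures homogeneous of degree $-a$. In polar coordinates they read
\[
u_\mu=r^{N-1-a}\,dr\,d\mu(\omega),
\]
where the \emph{angular part} $\mu$ is a finite signed measure on $\Sp$. If $\mu=g\,d\omega$, then $u_\mu$ is the function $u_0(x)=g(x/|x|)|x|^{-a}$.

Zheng, Pilarczyk, Karch and Cannone \cite[Theorem~2.1]{ZPKC} constructed a self-similar solution for each $g\in L^\infty$, assuming $q<N/(N-2)$ when $N\ge3$. We ask how rough the angular part may be, and whether it determines the solution. The answers are governed by
\[
p_*=\frac{(N-1)(q-1)}2,\qquad q_*=\frac{N+1}{N-1}\quad(q_*=\infty\text{ if }N=1).
\]
Note that $q<q_*$ is equivalent to $p_*<1$. For $q<q_*$ we classify all self-similar solutions with measure data. For $q\ge q_*$, mass can be carried in from $x_1=-\infty$ instantaneously. This limits the singularity of $\mu$ at the upstream direction $-e_1$, and it destroys uniqueness. Precise statements are in Section~\ref{sec:main}.

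\subsection{Related results}
Integrable profiles for $q=1+1/N$ were found by Aguirre, Escobedo and Zuazua \cite{AEZ}, and their asymptotic role was established in \cite{EZ}. For $q>1+1/N$, small homogeneous data can be treated by contraction arguments \cite{K}. The large-data theorem of \cite{ZPKC} uses the Leray--Schauder method, in the spirit of the work of Jia and \v Sver\'ak \cite{JSv} on the Navier--Stokes system. Jakubowski and Serafin \cite{JSe} treated large radial homogeneous data for fractional diffusion.

In dimension one, where every angular part is bounded, De Nitti, Ignat and Quir\'os \cite{DIQ} proved that the self-similar solution is unique among solutions with $\|u(t)\|_\infty\le Ct^{-a/2}$, and that it describes the large-time behavior of solutions with the same tails. Our preliminary Lemma~\ref{lem:bounded} on bounded angular parts uses the same kind of level-set and barrier arguments. For well-posedness in uniformly local Lebesgue spaces, see \cite{HIOS}.

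The exponent $q_*$ is known from the theory of source-type solutions: by Baek and Kwak \cite{BK}, equation \eqref{eq} has a nonnegative solution with a Dirac datum if and only if $q<q_*$. Uniqueness of source-type solutions for the related equations without diffusion in $x_1$ is due to Liu and Pierre \cite{LP}, Escobedo, V\'azquez and Zuazua \cite{EVZ}, and Carpio \cite{Ca}. In the Appendix we borrow from this theory the idea of comparing translates of primitives in $x_1$.

Our thresholds have counterparts for the Fujita equation $w_t-\Delta w=w^q$ in dimension $N-1$; see Remark~\ref{rem:fujita}. For that equation, the critical Lebesgue exponent was identified by Weissler \cite{W}, necessary conditions on the data by Baras and Pierre \cite{BP}, and an optimal sufficient condition of logarithmic type by Ioku, Ishige and Kawakami \cite{IIK}. Haraux and Weissler \cite{HW} found a positive solution with zero datum. We do not use these theorems, but our nonexistence proof adapts the test function method of \cite{BP}.

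\subsection{Notation}\label{sec:not}
We write $n=N-1$ and $x=(x_1,x')$. The closed ball of radius $r$ in $\R^n$ is $B'_r$; for $n=0$ it is a point of measure one. For $0<\eta\le1$ set
\begin{gather*}
Q=[-1,1]\times B'_\eta,\qquad P=[-2,-1]\times B'_{2\eta},\qquad P'=[-3,-\tfrac12]\times B'_{3\eta},\\
h_u(t)=\sup_P|u(\cdot,t)|,\qquad \Phi_u(t)=\int_0^t\!\!\int_P|u|^q .
\end{gather*}
Let $\Gamma_r=\{\omega\in\Sp:|\omega+e_1|<r\}$. We fix a smooth even function $\zeta$, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Unless stated otherwise, the positive constants $c,C$ depend only on $N$ and $q$. In particular, they do not depend on $\eta$.

We use the following standard facts. For data in $L^1\cap L^\infty$, equation \eqref{eq} generates a mass-preserving $L^1$-contraction semigroup $S(t)$ of classical solutions, and bounded solutions obey the comparison principle. Moreover,
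\begin{equation}\label{nash}
\|S(t)v_0\|_\infty\le C(N)t^{-N/2}\|v_0\|_1,
\end{equation}
and this remains true for any $C^1$ flux in place of $f$; see \cite{EZ,CL}. Any two classical solutions satisfy Kato's inequality
\begin{equation}\label{kato}
(\partial_t-\Delta)(u-v)_++\partial_1\bigl(f(u)-f(v)\bigr)_+\le0
\end{equation}
in distributions. Finally, by interior elliptic estimates, a locally uniformly bounded family of solutions of \eqref{ell} is precompact in $C^2_\loc$.

\section{Main results}\label{sec:main}

A \emph{solution on $(0,T)$ with datum $\nu$} is a classical solution of \eqref{eq} in $\R^N\times(0,T)$ such that
\[
u\in L^q_\loc(\R^N\times[0,T)),\qquad \lim_{t\to0}\int u(t)\varphi\,dx=\int\varphi\,d\nu\quad\text{for all }\varphi\in C_c(\R^N).
\]
No growth condition at infinity is imposed. By the uniform boundedness principle, $u(t)$ stays bounded in $L^1_\loc$ as $t\to0$. A \emph{self-similar solution with angular part $\mu$} is a solution of the form \eqref{ss} with datum $u_\mu$. If $\mu=g\,d\omega$, the datum is automatically attained in $L^1_\loc$ (Remark~\ref{rem:strong}).

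\begin{theorem}\label{thm:sub}
Let $N\ge1$ and $1+1/N<q<q_*$. Every finite signed measure $\mu$ on $\Sp$ is the angular part of exactly one self-similar solution. The map $\mu\mapsto U$ is an order-preserving bijection onto the set of all profiles satisfying
\begin{equation}\label{growth}
\int_{|x|<R}|U|\,dx=O(R^{N-a})\qquad\text{as }R\to\infty.
\end{equation}
\end{theorem}

For $q\ge q_*$ a uniqueness class is needed. Put $\ell(t)=t$ if $q\ne q_*$, and $\ell(t)=1/|\log t|$ if $q=q_*$. We call a self-similar solution \emph{tame} if, for some $\eta\in(0,1]$ and $\gamma>0$,
\begin{equation}\label{tame}
h_u(t)^{q-1}=o\bigl(\ell'(t)/\ell(t)\bigr),\qquad\Phi_u(t)=O\bigl(\ell(t)^\gamma\bigr)\qquad\text{as }t\to0.
\end{equation}
For example, this holds if $U(x)=O(|x|^b)$ at infinity, with $b<a$, in some cone around $-e_1$. We measure the singularity of $g$ near $-e_1$ by
\[
\Theta_r(g)=\limsup_{k\to\infty}\frac1{J(k)}\int_{\Gamma_r}(|g|-k)_+\,d\omega,\qquad
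J(k)=\begin{cases}k^{1-p_*},&q>q_*,\\(\log k)^{-n/2},&q=q_*.\end{cases}
\]

\begin{theorem}\label{thm:super}
Let $N\ge2$ and $q\ge q_*$. There are $\kappa_1,\kappa_2>0$, depending only on $N$ and $q$, such that the following holds for all $g\in L^1(\Sp)$ and $r>0$.
\begin{enumerate}
\item[(i)] If $\Theta_r(g)\le\kappa_1$, there is a self-similar solution with angular part $g$, nonnegative if $g\ge0$. If $\Theta_r(g)=0$, there is exactly one tame such solution.
\item[(ii)] Let $g\ge0$ be a nonincreasing function of $|\omega+e_1|$ on $\Gamma_r$, and nonnegative elsewhere. If $\Theta_r(g)>\kappa_2$, then no nonnegative solution, self-similar or not, has the datum $g(x/|x|)|x|^{-a}$ on any interval $(0,T)$.
\item[(iii)] If $\mu(\{-e_1\})\neq0$, then no solution of any sign has the datum $u_\mu$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:non}
Let $N\ge2$ and $q\ge q_*$. There is a continuum of positive self-similar solutions with $u(t)\to0$ in $L^1_\loc(\R^N)$ as $t\to0$. For each of them, $U(x)/(1+|x_1|)^a$ is bounded.
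\end{theorem}

In particular, the restriction $b<a$ after \eqref{tame} cannot be relaxed.

\begin{corollary}\label{cor}
Let $N\ge1$, $q>1+1/N$ and $1\le p\le\infty$.
\begin{enumerate}
\item[(a)] Every finite measure on $\Sp$ generates a self-similar solution if and only if $q<q_*$.
\item[(b)] Self-similar solutions are determined by their data if and only if $q<q_*$.
\item[(c)] If $p>p_*$ or $p=p_*>1$, every $g\in L^p(\Sp)$ generates a unique tame self-similar solution, which is nonnegative if $g\ge0$. For all other $p$, some nonnegative $g\in L^p(\Sp)$ generates neither a nonnegative solution nor a tame one.
\end{enumerate}
\end{corollary}

The proofs use self-similarity in two ways. First, enlarging a spatial cutoff amounts to going back in time. Local $L^1$ estimates therefore close, up to the flux entering through the upstream cylinder $P$ (Lemma~\ref{lem:L1}). Second, $x_1$ acts as a time variable in \eqref{ell}, so a De Giorgi iteration gives a smoothing effect of dimension $N-1$ (Lemma~\ref{lem:peak}). Together these facts bound the flux independently of a truncation of the angular part. The solutions of Theorem~\ref{thm:non} are produced by a source that recedes to $x_1=-\infty$.

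\begin{remark}\label{rem:fujita}
Here is a heuristic for the exponents, which plays no part in the proofs. If $\partial_1^2u$ is neglected, the ansatz $u=(-x_1)^aw(x',t)$ for $x_1<0$ gives
\[
w_t-\Delta_{x'}w=(a+1)w^q\qquad\text{in }\R^{N-1}.
\]
The Fujita exponent of this equation is $q_*$, and its scale-invariant Lebesgue space is $L^{p_*}$.
\end{remark}

\begin{remark}
Size matters for unbounded angular parts. If $q>q_*$ and $g=\lambda|\omega+e_1|^{-2a}$, then $\Theta_r(g)=c\lambda^{p_*}$. A nonnegative self-similar solution thus exists for small $\lambda>0$ and does not exist for large $\lambda$.

Two questions are left open for $q\ge q_*$. Theorem~\ref{thm:super} is optimal, up to a constant, among conditions on the distribution function of $g$, but it does not describe all admissible measures. Also, part (ii) does not exclude sign-changing solutions that are not tame.
\end{remark}

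\section{Estimates for profiles}

\subsection{Local $L^1$ estimates and comparison}
Functions of the form \eqref{ss} satisfy
\begin{equation}\label{scale}
u(\lambda x,t)=\lambda^{-a}u(x,t/\lambda^2).
\end{equation}
Hence an estimate on $Q$ for all small times yields one on every compact set.

\begin{lemma}\label{lem:L1}
Let $u,v$ be given by profiles, and let $u(t),v(t)$ be bounded in $L^1(Q)$ for $t\le1$. There is $T_\eta=T_\eta(N,q)>0$ such that, for $t\le T_\eta$,
\begin{equation}\label{L1}
\sup_{0<s\le t}\int_Q(u-v)_+(s)\le2\limsup_{\tau\to0}\int_{2Q}(u-v)_+(\tau)+C\int_0^t\!\!\int_P\bigl(f(u)-f(v)\bigr)_+.
\end{equation}
Moreover, if $\Phi_u(1)<\infty$, then $u\in L^q_\loc(\R^N\times[0,\infty))$.
\end{lemma}

\begin{proof}
Let $W(t)$ denote the left side of \eqref{L1}. Test \eqref{kato} with
\[
\phi_0(x)=\zeta(x_1)\zeta(|x'|/\eta),\qquad \partial_1\phi_0\le C\one_P,\qquad|\Delta\phi_0|\le C\eta^{-2}\one_{2Q}.
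\]
By \eqref{scale}, $\int_{2Q}(u-v)_+(s)\le2^{N-a}W(s)$. The diffusion term is therefore at most $C\eta^{-2}tW(t)$, and it is absorbed for small $t$.

For the last assertion, test $(\partial_t-\Delta)|u|+\partial_1|u|^q\le0$ with $e^{-x_1}\phi_0$. The $x_1$-derivative of this function is at most $C\one_P-e^{-1}\one_Q$. Thus $\int_0^1\!\int_Q|u|^q<\infty$, and \eqref{scale} completes the proof.
\end{proof}

\begin{lemma}\label{lem:comp}
If $u,v$ are tame self-similar solutions with angular parts $\mu\le\tilde\mu$, then $u\le v$.
\end{lemma}

\begin{proof}
Take $\eta,\gamma$ so small that \eqref{tame} holds for both solutions. The first term on the right of \eqref{L1} vanishes, by Lemma~\ref{lem:trace} in the Appendix. Let $I(t)$ be the double integral in \eqref{L1}. Then
\[
I'(t)\le q(h_u+h_v)^{q-1}\int_{2Q}(u-v)_+(t)\le C(h_u+h_v)^{q-1}I(t)=o(\ell'/\ell)\,I(t).
\]
Hence $I\ell^{-\gamma/2}$ is nonincreasing for small $t$. It tends to zero as $t\to0$, since $I\le\Phi_u+\Phi_v$. So $I=0$ and $u\le v$ on $Q$ for small $t$. By \eqref{scale}, $u\le v$ everywhere.
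\end{proof}

\subsection{Pointwise estimates on cylinders}
A solution of \eqref{ell} in a cylinder is controlled by its values on the upstream face.

\begin{lemma}\label{lem:barrier}
Let $R,\rho\ge1$, and let $U$ solve \eqref{ell} near $[-R,2R]\times B'_{2\rho}$. Then
\[
\sup_{[-R,R]\times B'_\rho}|U|\le C\Bigl(R^a+\sup_{\{-R\}\times B'_{2\rho}}|U|\Bigr).
\]
\end{lemma}

\begin{proof}
The function $\Psi=\bigl[(2-x_1/R)(4-|x'|^2/\rho^2)\bigr]^{-2a}$ blows up on the lateral and downstream faces of the larger cylinder. It is at most $1$ on the smaller cylinder, and
\[
\Psi\ge c,\qquad|\Delta\Psi|+|x\cdot\nabla\Psi|+\Psi\le C\Psi^q,\qquad\partial_1\Psi^q\ge c\Psi^q/R.
\]
Suppose that $\lambda=\sup U/\Psi>0$. If the supremum is attained on $\{x_1=-R\}$, the upper bound follows. Otherwise $\lambda\Psi$ touches $U$ from above at an interior point. There \eqref{ell} gives $c\lambda^q/R\le C\lambda$, so $\lambda\le CR^a$. The same argument applies to $-U$.
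\end{proof}

The next lemma shows that a high peak forces a large superlevel set.

\begin{lemma}\label{lem:peak}
Let $R,\rho\ge1$, fix a sign, and for $0\le\sigma\le1$ set
\[
Z_\sigma=\{(1-\sigma/2)R\le\pm x_1\le(2+\sigma)R,\ |x'|\le(2+\sigma)\rho\}.
\]
Let $U$ solve \eqref{ell} near $Z_1$, with $h=\sup_{Z_0}|U|>0$. Then there is an integer $i\ge0$ such that $k=2^{i-2}h$ satisfies
\begin{equation}\label{peak}
|\{|U|>k\}\cap Z_1|\ge c(1+i)^{-C}R\,(1+k^{q-1}/R)^{-n/2}.
\end{equation}
Consequently, for every $m>p_*$,
\begin{equation}\label{peak2}
h^m(1+h^{q-1}/R)^{-n/2}\le\frac{C_m}R\int_{Z_1}|U|^m.
\end{equation}
\end{lemma}

\begin{proof}
Let $k>0$, $\Lambda=1+k^{q-1}/R$ and $0\le\sigma<\sigma+d\le1$. We claim that, for suitable $c,C$,
\begin{equation}\label{claim}
\sup_{Z_{\sigma+d}}|U|\le8k,\quad|\{|U|>k\}\cap Z_1|\le cd^CR\Lambda^{-n/2}\quad\Longrightarrow\quad\sup_{Z_\sigma}|U|\le2k.
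\end{equation}
It suffices to bound $U$ from above. Write $A(l,s)=|\{U>l\}\cap Z_s|$. Take $\eps>0$, $k\le l\le(2-2\eps)k$ and $0\le s\le\sigma+d-2\eps$, and put $A=A(l,s+2\eps)$.

\smallskip\noindent\textit{Step 1: Energy.}
The function $w=(U-l)_+$ satisfies
\[
-\Delta w^2+2|\nabla w|^2-\tfrac12x\cdot\nabla w^2+\partial_1\int_l^U2f'(\xi)(\xi-l)_+\,d\xi=aUw.
\]
The last integral is at most $Ck^{q+1}$. Use a cutoff between $Z_{s+\eps}$ and $Z_{s+2\eps}$ that varies on the scale $\eps R$ in $x_1$ and $\eps\rho$ in $x'$. This gives
\begin{equation}\label{energy}
\int_{Z_{s+\eps}}|\nabla w|^2\le C\eps^{-2}\Lambda k^2A.
\end{equation}

\smallskip\noindent\textit{Step 2: Sections.}
We show that for every $y$ the $n$-dimensional measure of a section obeys
\begin{equation}\label{section}
|\{x':(y,x')\in Z_s,\ U(y,x')>l+\eps k\}|\le C\eps^{-5}A/R.
\end{equation}
Fix $y$ in the $x_1$-range of $Z_s$, and let $v(\xi,x_1)=f'(\xi)-x_1/2$. On one of the two outer thirds of $[l,l+\eps k]$, call it $I$, the function $v(\cdot,y)$ has constant sign and modulus at least $c\eps\Lambda R$. This is clear if $f'(2k)\le R/8$, because $|y|\ge R/2$. Otherwise $k^{q-1}\ge c\Lambda R$, and we use that $f'$ increases by at least $c\eps k^{q-1}$ across the middle third. After decreasing $c$, we see that $v$ has constant sign and
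\[
|v(\xi,x_1)|\ge\kappa:=c\eps\Lambda R\qquad\text{for }\xi\in I,\quad|x_1-y|\le r:=c\eps R\le\eps R/2.
\]

Let $\chi$ increase smoothly from $0$ to $1$ across $I$, with $|\chi^{(j)}|\le C(\eps k)^{-j}$ for $j=1,2$. Let $\psi(x')$ be a cutoff between the radii $(2+s)\rho$ and $(2+s+\eps)\rho$. Define
\[
E(x_1)=\int\chi(U)\psi\,dx',\qquad F(x_1)=\int\psi\int_0^U\chi'(\xi)v(\xi,x_1)\,d\xi\,dx'.
\]
Multiplying \eqref{ell} by $\chi'(U)\psi$ and integrating in $x'$, we obtain
\[
(F-E')'=\int\chi(U)\bigl(\Delta\psi-\tfrac12x'\cdot\nabla\psi-\tfrac N2\psi\bigr)dx'+\int\bigl(\tfrac a2U\chi'(U)-\chi''(U)|\nabla U|^2\bigr)\psi\,dx'.
\]
By \eqref{energy}, the variation of $F-E'$ on $[y-r,y+r]$ is at most $C\eps^{-4}\Lambda A$. On this interval $\int E\le A$ and $|F|\le C\Lambda RE$. So the mean of $F-E'$ against a smooth bump of width $r$ is at most $C\Lambda RA/r+CA/r^2$ in modulus. It follows that
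\[
|F-E'|\le B:=C\eps^{-4}\Lambda A\qquad\text{on }[y-r,y+r].
\]
If $v>0$, then $E'\ge\kappa E-B$. If $v<0$, then $-E'\ge\kappa E-B$. In either case, $E(y)>B/\kappa$ forces $E\ge E(y)$ on one half of the interval. Therefore $E(y)\le\max\{B/\kappa,A/r\}$, which proves \eqref{section}.

\smallskip\noindent\textit{Step 3: Iteration.}
If $n=0$, a section of measure less than one is empty. Then \eqref{section} with $l=k$, $s=\sigma$, $\eps=d/2$ proves \eqref{claim}.

Let $n\ge1$. On balls of radius at least one in $\R^n$, the Gagliardo--Nirenberg and H\"older inequalities give
\[
\int z^2\le C|\{z\neq0\}|^{2/n}\int(|\nabla z|^2+z^2).
\]
Apply this to $z=(U-l-\eps k)_+$ on each section and integrate in $x_1$. By \eqref{energy} and \eqref{section},
\[
A(l+2\eps k,s)\le C\eps^{-14}\Lambda A\,(A/R)^{2/n}.
\]
Take $\eps_j=2^{-j-2}d$, $l_0=k$, $s_0=\sigma+d$, $l_{j+1}=l_j+2\eps_jk$ and $s_{j+1}=s_j-2\eps_j$. The numbers $Y_j=\Lambda^{n/2}A(l_j,s_j)/R$ satisfy $Y_{j+1}\le C2^{14j}d^{-14}Y_j^{1+2/n}$. If $Y_0\le cd^{7n}$, induction gives $Y_j\le2^{-7nj}Y_0$. This proves \eqref{claim}.

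\smallskip\noindent\textit{Step 4: Choice of the level.}
Put $\sigma_i=i/(i+1)$, and let $i\ge0$ be the least integer with $\sup_{Z_{\sigma_{i+1}}}|U|\le2^{i+1}h$. For $k=2^{i-2}h$ we have $|U|\le8k$ on $Z_{\sigma_{i+1}}$, while $\sup_{Z_{\sigma_i}}|U|\ge4k$. Thus the measure condition in \eqref{claim} fails with $d=1/((i+1)(i+2))$. This is \eqref{peak}. Finally,
\[
\int_{Z_1}|U|^m\ge k^m|\{|U|>k\}\cap Z_1|\ge c_m(1+i)^{-C}2^{i(m-p_*)}Rh^m(1+h^{q-1}/R)^{-n/2},
\]
which gives \eqref{peak2}.
\end{proof}

\subsection{Bounded angular parts}
The solutions below serve as approximations in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:bounded}
For every $q>1+1/N$ and $g\in L^\infty(\Sp)$ there is a self-similar solution with angular part $g$ such that, with $C=C(N,q,\|g\|_\infty)$ and $V=U-e^\Delta u_0$,
\[
|U(x)|\le C(1+|x|)^{-a},\qquad|V(x)|+|\nabla V(x)|\le C(1+|x|)^{-a-1}.
\]
It is nonnegative if $g\ge0$, and it lies in $C([0,\infty);L^r_\loc)$ for $1\le r<N(q-1)$.
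\end{lemma}

In particular, $V\in W^{1,p}$ for all $p\ge1$ with $p>N(q-1)/q$. The lemma therefore contains all the conclusions of \cite[Theorem~2.1]{ZPKC}.

\begin{proof}
Here constants may depend on $M=\|g\|_\infty$. Choose $u_0^j\in C_c^\infty$ with $|u_0^j|\le M|x|^{-a}$ and $u_0^j\to u_0$ a.e., nonnegative if $g\ge0$. Let $u^j(t)=S(t)u_0^j$. By comparison and by \eqref{nash} for the flux $f(k+\cdot)-f(k)$,
\[
|u^j(t)|\le k+Ct^{-N/2}\int(|u_0^j|-k)_+\le k+Ct^{-N/2}k^{1-N/a}.
\]
Taking $k=t^{-a/2}$, we get $|u^j|\le Kt^{-a/2}$ and $f'(u^j)\le Kt^{-1/2}$ with $K=K(N,q,M)$.

Now \eqref{kato}, with the weight $\varrho=\exp(-\sqrt{1+|x|^2})$, and Gronwall's lemma yield
\[
\int|u^j-u^l|(t)\varrho\le e^{C(t+\sqrt t)}\int|u_0^j-u_0^l|\varrho.
\]
So $u^j$ converges to a classical solution $u\in C([0,\infty);L^1_\loc)$ that does not depend on the approximating sequence. The rescaled data $\lambda^au_0^j(\lambda\,\cdot)$ form another admissible sequence. Hence $u$ is self-similar.

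Fix $\omega\in\Sp$, and put $z=(x\cdot\omega-\frac12)/\sqrt t$ and $z_0=a+2+2K$. The function $2^aM+Kt^{-a/2}e^{z_0-z}$ is a supersolution for $\partial_t-\Delta+f'(u^j)\partial_1$ in $\{z>z_0\}$. It dominates $|u^j|$ on the parabolic boundary of this set and in $\{z\le z_0\}$. By the maximum principle, $|u^j(\omega,t)|\le C$ for all $t$. The same holds for the rescaled sequences, so
\[
|u^j(x,t)|,\ |u(x,t)|\le C(|x|+\sqrt t)^{-a}.
\]
This gives the bound for $U$, the continuity in $L^r_\loc$, and the local integrability of $|u|^q\le Ct^{-1/2}|x|^{-a}$.

We may also pass to the limit in Duhamel's formula:
\[
V=-\int_0^1\partial_1e^{(1-s)\Delta}f(u(s))\,ds.
\]
The contribution of $s\le1/2$ to $V$ and $\nabla V$ is bounded by the convolution of a Gaussian with $C\min\{|x|^{-a},|x|^{-a-1}\}$. For $s\ge1/2$, interior gradient estimates give $|f(u)|+|\nabla f(u)|\le C(1+|x|)^{-a-1}$. Both contributions are $O((1+|x|)^{-a-1})$.
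\end{proof}

\begin{remark}\label{rem:strong}
Let $u$ be any self-similar solution with angular part $g\in L^1$. Compare $u$, by Lemma~\ref{lem:trace}, with the solutions of Lemma~\ref{lem:bounded} for bounded $g_j\to g$ in $L^1$. This shows that $u(t)\to u_0$ in $L^1_\loc$.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:sub}}
Here $p_*<1$. Take $\eta=1$ and set $\mathcal M(t)=\sup_{0<s\le t}\int_Q|u(s)|$. Condition \eqref{growth} says that $\mathcal M(1)<\infty$. It therefore holds for every self-similar solution with an angular part.

\smallskip\noindent\textit{Step 1: Profiles satisfying \eqref{growth}.}
Let $0<d\le1$ and $t\le d^2$. Let $H$ be the supremum of $|u(t)|$ over $\{d\le|x_1|\le2d,\ |x'|\le2\}$, and put $y=tH^{q-1}/d$. Apply \eqref{peak2}, for both signs, with $m=1$, $R=d/\sqrt t$ and $\rho=1/\sqrt t$. We get $H(1+y)^{-n/2}\le Cd^{-1}t^{-n/2}\mathcal M(t)$, that is,
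\[
y(1+y)^{-p_*}\le Cd^{-q}t^{1-p_*}\mathcal M(t)^{q-1}.
\]
The left side tends to infinity with $y$. Consequently,
\begin{equation}\label{smooth}
H\le Cd^{-1}t^{-n/2}\mathcal M(t)\qquad\text{whenever}\quad t^{1-p_*}\mathcal M(t)^{q-1}\le d^q.
\end{equation}
In particular, if $t\le1$ and $t^{1-p_*}\mathcal M(t)^{q-1}\le1$, then
\begin{equation}\label{subflux}
h_u(t)\le Ct^{-n/2}\mathcal M(t),\qquad\Phi_u(t)\le Ct^{1-p_*}\mathcal M(t)^q.
\end{equation}
Thus \eqref{tame} holds automatically.

To treat the region near $\{x_1=0\}$, take a smooth nonincreasing $\theta:\R\to[0,1]$ with bounded derivatives and $\theta'\le-1/4$ on $[-1,1]$. Test the inequality for $|u|$ with $\phi_0(x)\theta(x_1/d)$. This gives
\[
\int_0^t\!\!\int_{Q\cap\{|x_1|\le d\}}|u|^q\le Cd\bigl((1+td^{-2})\mathcal M(t)+\Phi_u(t)\bigr).
\]
On the rest of $Q$ we use \eqref{smooth}. Letting first $t\to0$ and then $d\to0$, we conclude that
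\begin{equation}\label{noconc}
\int_0^t\!\!\int_Q|u|^q\to0\quad\text{as }t\to0,\quad\text{uniformly over profiles with }\mathcal M(T)\le M,
\end{equation}
for any fixed $T,M>0$.

It follows that $\frac d{dt}\int u\varphi$ is integrable near $t=0$ for every $\varphi\in C_c^\infty$. Since the mass is locally bounded, $u$ has a Radon measure as its datum. By \eqref{scale} this measure is homogeneous of degree $-a$. It has no atom at the origin because $a\ne N$, so it equals some $u_\mu$. Hence every profile satisfying \eqref{growth} gives a tame self-similar solution. Uniqueness and order preservation follow from Lemma~\ref{lem:comp}.

\smallskip\noindent\textit{Step 2: Existence.}
Given $\mu\neq0$, choose bounded $g_j\to\mu$ weakly-$*$ with $\|g_j\|_1\le\|\mu\|$. Let $u_j$ be the solutions of Lemma~\ref{lem:bounded}. For each of them $\mathcal M$ is continuous, and \eqref{L1} and \eqref{subflux} give
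\[
\mathcal M(t)\le C_1\|\mu\|+C_1t^{1-p_*}\mathcal M(t)^q
\]
as long as $t\le T_1$ and $t^{1-p_*}\mathcal M(t)^{q-1}\le1$. By continuity, $\mathcal M(T)\le2C_1\|\mu\|$ for some $T>0$ independent of $j$.

Now \eqref{subflux} and Lemma~\ref{lem:barrier}, with $R=\rho=t^{-1/2}$ and $t\le T$, bound the profiles $U_j$ locally uniformly. A subsequence converges to a profile $U$ satisfying \eqref{growth}. By \eqref{noconc}, for $\varphi\in C_c^\infty$ we have $\int(u_j(t)-u_j(0))\varphi\to0$ as $t\to0$, uniformly in $j$. Hence the angular part of the limit is $\mu$.\qed

\subsection{Estimates independent of the truncation of the data}
From now on $N\ge2$ and $q\ge q_*$. Let $D=[-2,-\frac1{16}]\times B'_{2\eta}$.

\begin{lemma}\label{lem:apriori}
There is $\delta_0=\delta_0(N,q)>0$ with the following property. Let $0<\delta\le\delta_0$ and $k_0\ge3$, and let $u$ be a solution from Lemma~\ref{lem:bounded} such that
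\begin{equation}\label{hyp}
\int_D(|u_0|-k)_+\le\delta J(k)\qquad\text{for all }k\ge k_0.
\end{equation}
Then there is $T=T(N,q,\eta,k_0,\delta)>0$ such that, for $t\le T$ and $k\ge k_0$,
\begin{gather}
h_u(t)\le4k_0\quad\text{or}\quad t^{n/2}\le C\delta\,J(h_u(t))/h_u(t),\label{A}\\
\Phi_u(t)\le C\bigl(tk^q+J(k)\bigr).\label{B}
\end{gather}
\end{lemma}

\begin{proof}
For $T\le\eta^2$ define
\[
X(T)=\sup_{t\le T}\,\sup_{k\ge k_0}\frac1{J(k)}\int_{P'/4}(|u(t)|-k)_+,\qquad Y(T)=\sup_{t\le T}t\,h_u(t)^{q-1}.
\]
The solution is bounded on $D\supset P\cup P'/4$ and continuous in $L^1_\loc$. So $X$ and $Y$ are continuous, $X(0+)\le\delta$ and $Y(0+)=0$. Assume that $Y=Y(T)\le1$, write $X=X(T)$, and let $t\le T$, $k\ge k_0$. Constants denoted by $C'$ may also depend on $\eta$ and $k_0$.

By \eqref{scale}, $\int_{P'}(|u(t)|-4^{-a}k)_+\le4^{N-a}XJ(k)$. Therefore
\begin{equation}\label{level}
\int_{P'}(|u(t)|-k)_++k\,|\{|u(t)|>k\}\cap P'|\le CXJ(k).
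\end{equation}

\smallskip\noindent\textit{Step 1: The supremum.}
Apply Lemma~\ref{lem:barrier} with $R=3/\sqrt t$ and $\rho=\eta R$. The upstream face lies in $RP$, where $|U|\le R^a$ because $Y\le1$. Hence $t|u(t)|^{q-1}\le C$ on $P'$.

Suppose that $h=h_u(t)\ge4k_0$. Use \eqref{peak} with $R=1/\sqrt t$ and $\rho=\eta R$. In the original variables it gives, for some $k=2^{i-2}h$,
\[
|\{|u(t)|>k\}\cap P'|\ge c(1+i)^{-C}t^{n/2}(1+tk^{q-1})^{-n/2}.
\]
This set is nonempty, so $tk^{q-1}\le C$. By \eqref{level} its measure is at most $C2^{-i}XJ(h)/h$. We conclude that
\begin{equation}\label{hbound}
t^{n/2}\le CXJ(h)/h\qquad\text{if }h=h_u(t)\ge4k_0.
\end{equation}
Since $J(h)\le h^{1-p_*}$, it follows that $Y\le CX^{2/n}+C'T$.

\smallskip\noindent\textit{Step 2: The flux.}
By \eqref{hbound}, a level $\xi\ge4k_0$ is exceeded on $P$ only at times $t\le C(XJ(\xi)/\xi)^{2/n}$. Together with \eqref{level}, this gives
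\begin{equation}\label{flux}
\begin{split}
\int_0^T\!\!\int_P(|u|^q-k^q)_+&=q\int_k^\infty\xi^{q-1}\int_0^T|\{|u(t)|>\xi\}\cap P|\,dt\,d\xi\\
&\le C'TXJ(k)+CX^{1+2/n}\int_k^\infty\xi^{q-2-2/n}J(\xi)^{1+2/n}\,d\xi\\
&\le\bigl(C'TX+CX^{1+2/n}\bigr)J(k).
\end{split}
\end{equation}
In the last step we used that, for both definitions of $J$, the integrand is a constant multiple of $-J'(\xi)$.

\smallskip\noindent\textit{Step 3: The mass above level $k$.}
By \eqref{kato}, $w=(|u|-k)_+$ satisfies $w_t-\Delta w+\partial_1(|u|^q-k^q)_+\le0$. We test this with
\[
\phi=\zeta(x_1)\beta^{N+2},\qquad\beta=(-x_1-\tfrac1{16})_+(4-|x'|^2/\eta^2)_+.
\]
We have $c\one_{P'/4}\le\phi\le C\one_D$. On $P$, $\partial_1\phi\le C$ and $|\Delta\phi|\le C'$. On $D\setminus P$, $\partial_1\phi\le-\beta^{N+2}$ and $|\Delta\phi|\le C'\beta^N$. Since $(|u|^q-k^q)_+\ge|u|^{q-1}w$, maximizing in $\beta$ shows that on $D\setminus P$
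\[
w\Delta\phi+(|u|^q-k^q)_+\partial_1\phi\le w\bigl(C'\beta^N-|u|^{q-1}\beta^{N+2}\bigr)\le C'k^{1-N(q-1)/2}\le C'J(k).
\]
Here we used $N(q-1)/2>p_*\ge1$. Combining this with \eqref{hyp}, \eqref{level}, \eqref{flux} and Step 1, we find $C_1=C_1(N,q)\ge1$ such that
\[
X\le C_1(\delta+X^{1+2/n})+C'T(1+X),\qquad Y\le C_1X^{2/n}+C'T.
\]

Choose $\delta_0$ with $C_1(4C_1\delta_0)^{2/n}\le1/4$, and then $T$ with $C'T(1+4C_1\delta)\le\min\{\delta,1/4\}$. On $(0,T]$, the bounds $X\le4C_1\delta$, $Y\le1$ imply $X\le3C_1\delta$, $Y\le1/2$. By continuity they hold up to $T$. Now \eqref{A} follows from \eqref{hbound}, and \eqref{B} from \eqref{flux}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:super}}
\textit{Part (i).} Choose $\eta$ so small that $D$ lies in the cone over $\Gamma_r$. Then
\[
\int_D(|u_0|-k)_+\le C\int_{\Gamma_r}(|g|-16^{-a}k)_+\,d\omega.
\]
Hence there is $C_2=C_2(N,q)$ such that \eqref{hyp} holds, with a suitable $k_0$, for every $\delta>C_2\Theta_r(g)$. Put $\kappa_1=\delta_0/(2C_2)$.

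Let $g_j=\max\{-j,\min\{g,j\}\}$, and let $u_j$ be the corresponding solutions from Lemma~\ref{lem:bounded}. Lemma~\ref{lem:apriori} applies to all of them with the same parameters. By \eqref{A} and Lemma~\ref{lem:barrier}, with $R=t^{-1/2}$ and $\rho=\eta R$, the profiles $U_j$ are locally uniformly bounded. Let $U$ be the limit of a subsequence. It is nonnegative if $g\ge0$.

Taking $k=t^{-1/(2q)}$ in \eqref{B}, we get $\Phi_{u_j}(t)\le C\ell(t)^\gamma$ for some $\gamma>0$ and all small $t$, uniformly in $j$. The same bound holds for $u$. Apply \eqref{L1} to $u_j$ and $u_l$, in both orders, and let $j\to\infty$:
\[
\sup_{0<s\le t}\int_Q|u-u_l|(s)\le C\|g-g_l\|_1+C\ell(t)^\gamma.
\]
Letting $t\to0$ and then $l\to\infty$, we see that $u(t)\to u_0$ in $L^1_\loc$. By the last assertion of Lemma~\ref{lem:L1}, $u$ is a self-similar solution with angular part $g$.

If $\Theta_r(g)=0$, then for every $\delta\in(0,\delta_0]$ the limit satisfies \eqref{A} for small $t$. For $q>q_*$ this says that $th_u^{q-1}\to0$. For $q=q_*$, the second alternative in \eqref{A} reads $th_u^{q-1}\log h_u\le C\delta^{2/n}$. So for small $t$,
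\[
h_u^{q-1}\le t^{-1/2}+C\delta^{2/n}(t|\log t|)^{-1}.
\]
In both cases $u$ is tame. It is the only tame solution, by Lemma~\ref{lem:comp}.

\medskip\noindent\textit{Parts (ii) and (iii).}
Let $u$ be a solution on $(0,T)$ with datum $u_\mu$. For $\phi\in C_c^2(\R^N\times[0,T))$,
\begin{equation}\label{weak}
\int\phi(\cdot,0)\,du_\mu+\iint f(u)\partial_1\phi=-\iint u(\phi_t+\Delta\phi).
\end{equation}
Let $\rho>0$ be small and put $s=|x'|^2+t$. Define
\begin{align*}
\chi&=\zeta(s/\rho^2),&b&=\rho^{-2}\one_{\{s\le2\rho^2\}},&\mathfrak c(\rho)&=\rho^{n-2a}&&\text{if }q>q_*,\\
\chi&=\Bigl(1-\zeta\Bigl(\frac{\log s}{\log\rho}\Bigr)\Bigr)\one_{\{s\le\rho\}},&b&=\frac{\one_{\{\rho^2\le s\le\rho\}}}{s|\log\rho|},&\mathfrak c(\rho)&=|\log\rho|^{-n/2}&&\text{if }q=q_*.
\end{align*}
In both cases $\chi=1$ for $s\le\rho^2$. The exponent conjugate to $q$ is $a+1$. With $m=2(a+1)$, direct computation gives
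\[
|\partial_t\chi^m|+|\Delta_{x'}\chi^m|\le Cb\chi^{m-2},\qquad\iint b^{a+1}dx'dt\le C\mathfrak c(\rho).
\]

Take $\phi=\theta(x_1)\chi^m$ with $\theta\in C_c^\infty(-\infty,0)$, and let $\rho\to0$. The double integrals in \eqref{weak} tend to zero, by dominated convergence and H\"older's inequality. We obtain $\mu(\{-e_1\})\int_0^\infty\theta(-y)y^{N-1-a}dy=0$. This proves (iii).

Now assume $u\ge0$ and $\mu\ge0$. For $R\ge1$ take $\phi=\theta(x_1)(\alpha\chi)^m$, where $\alpha=(1+x_1/R)_+$ and $\theta$ is a cutoff equal to $1$ for $x_1\le0$ and to $0$ for $x_1\ge1$. For $x_1\le0$,
\[
\partial_1\phi\ge(\alpha\chi)^m/R,\qquad|\phi_t+\Delta\phi|\le C(b+R^{-2})(\alpha\chi)^{m-2}.
\]
By Young's inequality, $u|\phi_t+\Delta\phi|-u^q\partial_1\phi\le CR^a(b+R^{-2})^{a+1}$ on this part of the support. The region $0\le x_1\le1$ contributes at most a constant $C(u)$, independent of $R$ and $\rho$. Hence
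\[
u_\mu\bigl([-R/2,-R/4]\times B'_\rho\bigr)\le CR^{a+1}\mathfrak c(\rho)+C(u).
\]
The left side is at least $cR^{N-a}\mu(\Gamma_{\rho/R})$, so
\[
\mu(\Gamma_{\rho/R})\le CR^{2a-n}\mathfrak c(\rho)+C(u)R^{a-N}.
\]
Let $R\to\infty$, with $\rho$ fixed if $q>q_*$ and with $\rho=1/R$ if $q=q_*$. We arrive at the necessary condition
\begin{equation}\label{nec}
\limsup_{\sigma\to0}\frac{\mu(\Gamma_\sigma)}{\mathfrak c(\sigma)}\le C(N,q).
\end{equation}

Finally, let $g$ be as in (ii). By monotonicity and \eqref{nec}, for small $\sigma$ we have $g\le C\sigma^{-n}\mathfrak c(\sigma)\le C\sigma^{-2a}$ on $\Gamma_r\setminus\Gamma_\sigma$. For large $k$, define $\sigma$ by $C\sigma^{-2a}=k$. Then
\[
\int_{\Gamma_r}(g-k)_+\,d\omega\le\mu(\Gamma_\sigma)\le C\mathfrak c(\sigma)\le\kappa_2J(k)
\]
with $\kappa_2=\kappa_2(N,q)$. Thus $\Theta_r(g)\le\kappa_2$, which proves (ii).\qed

\subsection{Proof of Theorem~\ref{thm:non}}
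A solution in dimension $N'\le N$ is also a solution in dimension $N$, independent of the last $N-N'$ variables. We may thus replace $N$ by the least dimension in which $p_*\ge1$. Then
\[
1\le p_*<1+\tfrac12(q-1)<q,\qquad a\le n/2.
\]

\smallskip\noindent\textit{Step 1: A distant source.}
Fix a nonzero, radial, nonincreasing $G\in C_c^\infty(\{|x|<1\})$. For $L\ge1$ put $G_L(x)=G(5+x_1/L,x')$. This function is supported in $\{-6L<x_1<-4L,\ |x'|<1\}$. For $\lambda\ge0$, solve \eqref{eq} with the right-hand side $\lambda t^{-1-a/2}G_L(x/\sqrt t)$ and zero datum at time $\tau>0$.

The $L^1$ norm of the source is a multiple of $t^{(N-a)/2-1}$, which is integrable at $t=0$. By $L^1$-contraction, the solutions converge as $\tau\to0$. Scaling only changes $\tau$, so the limit has the form \eqref{ss}. The function $U\ge0$ solves \eqref{ell} with right-hand side $\lambda G_L$, and it depends continuously on $\lambda$ in $L^1(\R^N)$. Comparison with reflections in hyperplanes parallel to $e_1$ shows that $U$ is a nonincreasing function of $|x'|$.

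Let $\bar u(x',t)$ solve the heat equation in $\R^n$ with source $t^{-1-a/2}G(0,x'/\sqrt t)$ and zero datum. It is well defined because $a<n$. Comparison gives $u\le\lambda\bar u$. Also $\int u\,dx_1\le2L\lambda\bar u$, since $\int u\,dx_1$ solves a linear heat equation. Hence
\begin{equation}\label{crude}
U\le C\lambda,\qquad\int U\,dx_1\le CL\lambda e^{-|x'|^2/8}.
\end{equation}
These bounds justify, for all the test functions used below, the identity
\begin{equation}\label{id}
\int U\,\mathcal L\phi=\int U^q\partial_1\phi+\lambda\int G_L\phi,\qquad\mathcal L\phi=-\Delta\phi+\tfrac12x\cdot\nabla\phi+\tfrac{N-a}2\phi.
\end{equation}

\smallskip\noindent\textit{Step 2: Normalization and a pointwise bound.}
Set $\mathcal N=\int_{[0,1]\times B'_4}U^q$. For $R\ge1$ use \eqref{id} with
\[
\phi=\theta(x_1)\beta^{2a+2},\qquad\beta=\bigl(1+x_1/(4R)\bigr)_+(16-|x'|^2)_+,
\]
where $\theta$ is a cutoff equal to $1$ for $x_1\le0$ and to $0$ for $x_1\ge1$. For $x_1\le0$ we have $\partial_1\phi\ge\beta^{2a+2}/(4R)$ and $|\mathcal L\phi|\le C\beta^{2a}$. Young's inequality gives
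\begin{equation}\label{up}
\frac1R\int_{[-3R,0]\times B'_3}U^q+\lambda\int_{x_1\ge-3R}G_L\le C(R^{a+1}+\mathcal N).
\end{equation}
With $R=2L$ this yields $\lambda L\le C(L^{a+1}+\mathcal N)$. So $\mathcal N$ is a continuous function of $\lambda$ that vanishes at zero and tends to infinity.

Fix $M>0$, and for each $L$ choose $\lambda$ with $\mathcal N=M$. From now on, constants may depend on $M$ but not on $L$. Then $\lambda\le CL^a$, and $U\le CL^a$ by \eqref{crude}.

For $1\le R\le L$ the source vanishes near $\{x_1\ge-3R\}$. Apply \eqref{peak2} with the minus sign, $\rho=1$ and $m=q>p_*$. By \eqref{up}, the number $y=h/R^a$ satisfies $y^q(1+y^{q-1})^{-n/2}\le C$, so $y\le C$. By monotonicity in $|x'|$, $U\le CR^a$ on the whole hyperplane $\{x_1=-R\}$. Lemma~\ref{lem:barrier}, with $\rho$ arbitrary, extends this bound to $\{|x_1|\le R\}$. Altogether,
\begin{equation}\label{point}
U(x)\le C(1+|x_1|)^a\qquad\text{in }\R^N.
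\end{equation}

\smallskip\noindent\textit{Step 3: Concentration near the axis.}
For $R\ge1$ and $m\ge3$ take
\[
\phi=\alpha(x_1)(|x'|^2-1)_+^m,\qquad\alpha=(R^2+x_1^2)^{-(a+2)/2}.
\]
Then $G_L\phi=0$ and $\frac12x'\cdot\nabla_{x'}\phi\ge m\phi$. By \eqref{point}, $|\alpha''|+|x_1\alpha'|+U^{q-1}|\alpha'|\le C_1\alpha$. Fix $m\ge C_1+3$. There is then $r_0$, independent of $R$ and $L$, such that
\[
\mathcal L\phi-U^{q-1}\partial_1\phi\ge\alpha\bigl(1+|x'|^2-C\one_{\{|x'|\le r_0\}}\bigr).
\]
By \eqref{id} and \eqref{point}, $\int U\alpha(1+|x'|^2)\le C\int\alpha(1+|x_1|)^adx_1\le C/R$. Therefore
\begin{equation}\label{moment}
\int_{|x_1|\le2R}U(1+|x'|^2)\le CR^{a+1}\qquad\text{for all }R\ge1.
\end{equation}

Let $L\to\infty$ along a subsequence. By \eqref{point} we obtain a profile $U_\infty\ge0$ that satisfies $\mathcal N=M$, \eqref{point} and \eqref{moment}. It is positive by the strong maximum principle. Different values of $M$ give different profiles. It remains to identify the datum of the corresponding $u_\infty$.

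If $q>q_*$, then $a<n/2$. On every compact set, \eqref{point} and \eqref{moment} give, as $t\to0$,
\[
\int u_\infty(t)=O(t^{n/2-a}),\qquad\int u_\infty(t)^q=O(t^{n/2-a-1}).
\]
This finishes the proof in that case.

\smallskip\noindent\textit{Step 4: The case $q=q_*$.}
Now $N-a=a+1$, and \eqref{moment} shows only that the mass is locally bounded. Put $\vartheta(x_1)=\zeta(\min\{x_1,0\})$ and $\Sigma_R=\{-2R\le x_1\le-R\}$. For $1\le R\le L$, identity \eqref{id} with $\phi=\vartheta(x_1/R)$ and the bound \eqref{point} give
\begin{equation}\label{down}
\int_{x_1\ge-R}U\le C\int_{\Sigma_R}U.
\end{equation}
By Fatou's lemma on the left and \eqref{moment} on the right, $U_\infty$ satisfies \eqref{down} for all $R\ge1$.

Next, for $L^{-2}\le t\le1$ the approximations satisfy
\[
\frac d{dt}\int u\vartheta=\int u\vartheta''+\int u^q\vartheta'.
\]
By \eqref{moment} and \eqref{down}, $\int u\vartheta$ and $\int u|\vartheta''|$ are bounded on this interval, uniformly in $L$. Hence $\int_0^1\!\int u_\infty^q\vartheta'<\infty$. Substituting \eqref{ss} and integrating first in $t$, we find
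\[
\int_{x_1\le-2}U_\infty^q\,|x_1|^{-a-2}\,dx<\infty.
\]
This implies $\Phi_{u_\infty}(1)<\infty$, so $u_\infty\in L^q_\loc(\R^N\times[0,\infty))$ by Lemma~\ref{lem:L1}. It also implies $\int_{\Sigma_R}U_\infty^q=o(R^{a+2})$.

For fixed $r$, use H\"older's inequality on $\{|x'|\le r\}$ and \eqref{moment} on $\{|x'|>r\}$:
\[
\int_{\Sigma_R}U_\infty\le o(R^{a+1})+Cr^{-2}R^{a+1}.
\]
Since $r$ is arbitrary, \eqref{down} gives $\int_{x_1\ge-R}U_\infty=o(R^{N-a})$. Thus $u_\infty(t)\to0$ in $L^1_\loc$.\qed

\subsection{Proof of Corollary~\ref{cor}}
Parts (a) and (b) follow from Theorems~\ref{thm:sub}, \ref{thm:super}(iii) and \ref{thm:non}. Theorem~\ref{thm:sub} and its proof give (c) when $p_*<1$.

Let $p_*\ge1$; we may assume $p<\infty$. The inequality
\[
\int(|g|-k)_+\le k^{1-p}\int_{\{|g|>k\}}|g|^p
\]
shows that $\Theta_r(g)=0$ if $p>p_*$ or $p=p_*>1$. So Theorem~\ref{thm:super}(i) applies.

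For the remaining cases write $\sigma=|\omega+e_1|$. If $p<p_*$, take $g=\sigma^{-b}$ with $2a<b<n/p$. If $p=p_*=1$, take $g=\sigma^{-n}|\log\sigma|^{-1-n/4}\one_{\{\sigma<1/2\}}$. In both cases $g\in L^p$ and \eqref{nec} fails, so there is no nonnegative solution. A tame solution would be nonnegative by Lemma~\ref{lem:comp}.\qed

\appendix
\section{Initial traces}

The following local lemma allows us to compare solutions that take their data only weakly. It holds for every $q>1$ and does not use self-similarity.

\begin{lemma}\label{lem:trace}
Let $u_1,u_2$ be solutions with data $\nu_1,\nu_2$. For every ball $B$,
\[
\limsup_{t\to0}\int_B(u_1-u_2)_+(t)\,dx\le(\nu_1-\nu_2)_+(\overline B).
\]
\end{lemma}

\begin{proof}
Put $w_i=(u_i)_+$. By \eqref{kato}, $(\partial_t-\Delta)w_i+\partial_1w_i^q=-\pi_i$ with a measure $\pi_i\ge0$. The mass of $w_i$ is locally bounded, and $w_i^q$ is locally integrable up to $t=0$. Testing with spatial cutoffs therefore shows that $\pi_i$ is locally finite up to $t=0$, and that $w_i(t)$ converges against $C_c$ to a measure $\lambda_i$.

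Let $\lambda=\lambda_1\wedge\lambda_2$. We claim that, if $B$ is open and $\lambda_1(\partial B)=\lambda_2(\partial B)=0$, then
\begin{equation}\label{overlap}
\liminf_{t\to0}\int_B\min\{w_1,w_2\}(t)\ge\lambda(B).
\end{equation}

Assume this for the moment. Since $f$ is odd, \eqref{overlap} applies to the pair $u_i,-u_i$. It shows that the limits of $(u_i)_+$ and $(u_i)_-$ are mutually singular, so they equal $(\nu_i)_+$ and $(\nu_i)_-$. Now apply \eqref{overlap} to the pairs $u_1,u_2$ and $-u_2,-u_1$, and use the identity
\[
(r-s)_+=r_+-\min\{r_+,s_+\}+s_--\min\{r_-,s_-\}.
\]
This proves the lemma for balls with null boundary. The general case follows by slightly enlarging the ball. It remains to prove \eqref{overlap}.

\smallskip\noindent\textit{Step 1: Localization.}
For $0<\tau<t$ let $\bar v_i(t)=S(t-\tau)(\one_Bw_i(\tau))\ge0$. Fix $\psi\in C_c^\infty(B)$ with $0\le\psi\le1$. Inequality \eqref{kato} for $u_i$ and $\bar v_i$ gives
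\[
\int(w_i-\bar v_i)_+(t)\psi\le C_\psi\int_0^t\!\!\int_B(w_i+w_i^q).
\]
The right side tends to zero with $t$. The limit of $\int_B(1-\psi)w_i(t)$ can be made arbitrarily small by the choice of $\psi$. Moreover, both $\int\bar v_i(t)=\int_Bw_i(\tau)$ and $\int_Bw_i(t)$ tend to $\lambda_i(B)$. Hence
\[
\eps(t):=\max_i\,\sup_{0<\tau<t}\|\bar v_i(t)-\one_Bw_i(t)\|_1\to0\qquad\text{as }t\to0.
\]

\smallskip\noindent\textit{Step 2: Matching masses along lines.}
Let $\{\theta_j(x_1)\}$ be a locally finite smooth partition of unity, each $\theta_j$ being supported in an interval of length $d$. Put $\varphi_j=\theta_j\psi$ and $m_{ij}(x',t)=\int\varphi_jw_i\,dx_1$. Only finitely many $j$ occur, and
\[
(\partial_t-\Delta_{x'})m_{ij}=\int\bigl(w_i\Delta\varphi_j+w_i^q\partial_1\varphi_j-\varphi_j\pi_i\bigr)dx_1-2\operatorname{div}_{x'}\int w_i\nabla_{x'}\varphi_j\,dx_1.
\]
The first term on the right is a finite measure. The second is the divergence of a field in $L^\infty_tL^1_{x'}$. By Duhamel's formula, as $\tau\to0$, $m_{ij}(\tau)$ differs by $o(1)$ in $L^1(\R^n)$ from $e^{\tau\Delta_{x'}}$ applied to the projection of $\varphi_j\lambda_i$ on $\R^n$. Since $\lambda_i\ge\lambda$, the functions $m_j=\min_im_{ij}(\tau)$ satisfy
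\begin{equation}\label{common}
\liminf_{\tau\to0}\sum_j\int m_j\,dx'\ge\int\psi\,d\lambda.
\end{equation}
Define
\[
z_i=\sum_j\varphi_jw_i(\tau)\frac{m_j}{m_{ij}(\tau)}\qquad(0/0=0).
\]
Then $0\le z_i\le\one_Bw_i(\tau)$. On each line parallel to $e_1$, the $j$th terms of $z_1$ and $z_2$ have equal mass and are supported in the same interval of length $d$.

\smallskip\noindent\textit{Step 3: Comparison of primitives.}
Let $v_i(t)=S(t-\tau)z_i\le\bar v_i(t)$ and $V_i=\int_{-\infty}^{x_1}v_i$. By Step 2, at time $\tau$,
\begin{equation}\label{slide}
V_1(x-de_1)\le V_2(x)\le V_1(x+de_1).
\end{equation}
The $V_i$ are bounded mild solutions of $V_t-\Delta V+f(\partial_1V)=0$, with $\partial_1V_i$ bounded. So $Z=V_1(\cdot-de_1)-V_2$ solves $Z_t-\Delta Z+b\,\partial_1Z=0$ with $b$ bounded. Duhamel's formula gives $\sup Z(s)\le O(s-\tau)$ as $s\downarrow\tau$. By the maximum principle, $Z\le0$. The other inequality is treated in the same way, so \eqref{slide} holds at time $t$. In particular, $\|V_1(t)-V_2(t)\|_1\le2d\|z_1\|_1$.

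For $\varphi\in C_c^1(\R^N)$ with $0\le\varphi\le1$, integration by parts now gives, at time $t$,
\begin{align*}
\sum_j\int m_j\,dx'=\int v_2&\le\int\bigl(\varphi v_1+(1-\varphi)v_2\bigr)+2d\|z_1\|_1\|\partial_1\varphi\|_\infty\\
&\le\int_B\bigl(\varphi w_1+(1-\varphi)w_2\bigr)+2\eps(t)+2d\|z_1\|_1\|\partial_1\varphi\|_\infty.
\end{align*}
The norm $\|z_1\|_1$ is bounded independently of $\tau$ and $d$. Let $\tau\to0$ using \eqref{common}, then $d\to0$, and then $\psi\uparrow\one_B$. Finally, let $\varphi$ tend to the indicator of $B\cap\{w_1(t)<w_2(t)\}$. We obtain
\[
\lambda(B)\le\int_B\min\{w_1,w_2\}(t)+2\eps(t),
\]
which proves \eqref{overlap}.
\end{proof}

\end{document}
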